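\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,enumitem,geometry}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\hrn}{\bR^n_+}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\oa}{\overline{\alpha}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\lmin}{\lambda_{\min}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Liouville theorems without a cone condition]{Liouville theorems for the fully nonlinear Yamabe problem in the half space without a cone condition}
\author{Claude}
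\date{Autonomous unpublished manuscript}

\begin{abstract}
Chu, Li and Li classified the solutions of conformally invariant elliptic equations in the half space with constant boundary mean curvature, when $(1,-1,\dots,-1)$ lies outside the closure of the admissible cone. We prove that this condition is not needed for solutions of finite volume, provided the superlevel set of the operator is star-shaped. For solutions with no restriction at infinity, we replace it by a sharp integral condition on the operator. In both results the admissible set need not be a cone.
\end{abstract}
\maketitle

\section{Introduction}

The Yamabe problem on a manifold with boundary asks for a conformal metric with constant scalar curvature and constant boundary mean curvature. In the fully nonlinear version formulated by Li and Li \cite{LL2}, the scalar curvature is replaced by a symmetric function $f$ of the eigenvalues of the Schouten tensor. Blow-up at the boundary leads to metrics $e^{2v}|dx|^2$ on the half space $\hrn=\{x_n>0\}$ which satisfy
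\begin{equation}\label{eq-v}
\begin{cases}
f(\lambda(A[v]))=1,\quad \lambda(A[v])\in\Gamma&\text{in }\overline{\hrn},\\
\frac{\p v}{\p x_n}=c\,e^v&\text{on }\p\hrn.
\end{cases}
\end{equation}
Here $c\in\bR$, and $\lambda(A[v])$ denotes the eigenvalues of the M\"obius Hessian
\[
A[v]=e^{-2v}\Big(-\nabla^2v+\nabla v\otimes\nabla v-\frac12|\nabla v|^2I\Big).
\]

Let $\Gamma_n=\{\lambda\in\bR^n\mid\lambda_i>0\ \forall i\}$, $\bm e=(1,\dots,1)$ and $\lambda^*=(1,-1,\dots,-1)$. Throughout the paper we assume that $n\ge2$,
\begin{equation}\label{cond-G}
\Gamma\subset\bR^n\text{ is an open symmetric set with }\Gamma+\Gamma_n\subset\Gamma,
\end{equation}
and
\begin{equation}\label{cond-f}
\begin{cases}
f\in C^{0,1}_{loc}(\Gamma)\text{ is symmetric and }f^{-1}(1)\neq\emptyset,\\
\text{each }\p_{\lambda_i}f\text{ has a positive essential infimum on every compact subset of }\Gamma.
\end{cases}
\end{equation}
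The set $\Gamma$ need not be convex or a cone, and $\Gamma=\bR^n$ is allowed.

By a \emph{bubble} we mean a function
\begin{equation}\label{bubble}
v(x)=-\log\big(a|x-\bar x|^2+b\big),\qquad a>0,\ b\in\bR,\ \bar x\in\bR^n,
\end{equation}
where the polynomial is positive on $\overline{\hrn}$. It solves \eqref{eq-v} if and only if $f(2ab\,\bm e)=1$ and $2a\bar x_n=c$. Its metric is that of a geodesic ball in a space form, with one boundary point removed. Our starting point is the following theorem of Chu, Li and Li.

\begin{theoremA}[{\cite[Theorem 1.1]{CLL2}}]
Assume in addition that $\Gamma$ is a cone with vertex at the origin, $\lambda^*\notin\overline\Gamma$, and $0\notin\overline{f^{-1}(1)}$. Then every solution $v\in C^2(\overline{\hrn})$ of \eqref{eq-v} is a bubble with $b>0$.
\end{theoremA}

They also showed that each cone with $\lambda^*\in\overline\Gamma$ carries some $f$ for which the conclusion fails. This leaves two questions. What distinguishes the bubbles from the other solutions when $\lambda^*\in\overline\Gamma$? And for exactly which $f$ are there no other solutions?

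\subsection{Main results}
Let
\[
V\coloneqq\{\lambda\in\Gamma\mid f(\lambda)>1\}.
\]
Our main theorem makes no assumption on the position of $\lambda^*$.

\begin{theorem}\label{thm-vol}
Let $c\in\bR$, and let $(f,\Gamma)$ satisfy \eqref{cond-G} and \eqref{cond-f}. Assume that $V$ is star-shaped with respect to one of its points. For a solution $v\in C^2(\overline{\hrn})$ of \eqref{eq-v}, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $v$ is a bubble;
\item $\int_{\hrn}e^{nv}\,dx<\infty$;
\item $\limsup_{|x|\to\infty}\big(v(x)+\log|x|\big)<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem-star}
The set $V$ is star-shaped under each of the following structure conditions.
\begin{enumerate}[label=(\alph*)]
\item $\Gamma$ is convex and $f$ is concave. Then $V$ is convex.
\item $\Gamma$ is a cone, $f$ is homogeneous of degree $1$, and $\sum_i\p_{\lambda_i}f\ge\delta>0$. Then $f(t\lambda+(1-t)K\bm e)\ge tf(\lambda)+(1-t)K\delta$, so $K\bm e$ is a center for $K>1/\delta$.
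\item $f\in C^1$, $f^{-1}(1)$ is closed in $\bR^n$, and $\sum_i\lambda_i\p_{\lambda_i}f\le C\sum_i\p_{\lambda_i}f$ on $f^{-1}(1)$. Then $\p V=f^{-1}(1)$ (see \S\ref{sec-ode}), and for $K>C$ the vector $K\bm e-\lambda$ points into $V$ at each $\lambda\in\p V$.
\end{enumerate}
Condition (c) is weaker than the structure conditions used in \cite{CLL1} for local gradient estimates.
\end{remark}

To address the second question, define
\[
k\coloneqq\inf\{t\mid t\bm e\in V\},\qquad
\phi(s)\coloneqq\inf\{t\mid(t,-s,\dots,-s)\in V\},
\]
with $\inf\emptyset=\infty$. By the monotonicity of $f$, the number $k$ is finite, $\phi$ is nondecreasing, and $s+\phi(s)\ge s+k>0$ for $s>-k$. Put $s_0=|k|+1$ and $1/\infty=0$. Consider the following condition of Keller--Osserman type (cf.\ \cite{Kel,Oss}):
\begin{equation}\label{KO}
\int_{s_0}^\infty\frac{G(s)}{s^{3/2}}\,ds<\infty,\qquad\text{where}\quad
G(s)\coloneqq\exp\int_{s_0}^s\frac{d\tau}{\tau+\phi(\tau)}\quad(s>-k).
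\end{equation}
The next two theorems do not require $V$ to be star-shaped.

\begin{theorem}\label{thm-KO}
Let $c\in\bR$, let $(f,\Gamma)$ satisfy \eqref{cond-G}, \eqref{cond-f} and \eqref{KO}, and let $v\in C^2(\overline{\hrn})$ solve \eqref{eq-v}. Then either $v$ is a bubble, or $v$ depends only on $x_n$. The second alternative can occur only if
\begin{equation}\label{exception}
k\le0,\qquad k\bm e\in\overline{f^{-1}(1)},\qquad\text{and}\qquad c\ge-\sqrt{-2k}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm-sharp}
Let $c\in\bR$, and let $(f,\Gamma)$ satisfy \eqref{cond-G} and \eqref{cond-f}, with $f^{-1}(1)$ closed in $\bR^n$. Assume that some bubble solves \eqref{eq-v}. Then all $C^2$ solutions of \eqref{eq-v} are bubbles if and only if \eqref{KO} holds.
\end{theorem}

Theorem \ref{thm-KO} contains Theorem A. Indeed, for a cone with $\lambda^*\notin\overline\Gamma$ there is $\mu>1$ with $\phi(s)\ge\mu s$ for $s>0$. Hence $G(s)=O(s^{1/(1+\mu)})$ and \eqref{KO} holds. Such a cone contains $t\bm e$ only for $t>0$. So $b>0$ in \eqref{bubble} and $k\ge0$, and \eqref{exception} would force $0\in\overline{f^{-1}(1)}$.

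For $n\ge3$ and $f=\sigma_1\coloneqq\sum_i\lambda_i$, Theorem A is due to Li and Zhu \cite{LZ}, after work of Escobar \cite{Esc} under a decay assumption. For $n\geq 3$ and cones contained in $\{\sigma_1>0\}$, it is due to Li and Li \cite{LL2}. For the corresponding theorems in $\bR^n$, see \cite{CGS,LL1,LLL,CLL1}. An extension to suitable sets which are not cones was announced in \cite{CLL1}. Other boundary conditions are treated in \cite{Wei,CLL3,DN}.

The classical equation excluded by Theorem A is the Liouville equation, where $n=2$ and $f=\sigma_1$. Its solutions of finite area in the plane were classified by Chen and Li \cite{CL}. For the half plane, see Li and Zhu \cite{LZ}, Zhang \cite{Zh}, and G\'alvez and Mira \cite{GM}. Analogues for the $n$-Laplacian are studied in \cite{Esp,DGHP}. Theorem \ref{thm-vol} is a fully nonlinear counterpart of these results in every dimension. Since our equations have no divergence structure, its proof rests on the maximum principle. When \eqref{KO} fails, we use a Harnack inequality to bound $v+2\log|x|$ from above, and then move spheres inward from infinity.

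\begin{remark}
Conditions (ii) and (iii) in Theorem \ref{thm-vol} cannot be replaced by $\sup v<\infty$, as the solutions constructed in \S\ref{sec-ode} show. We do not know whether (iii) can be weakened to $v\to-\infty$, which suffices for the Liouville equation in the plane \cite{EGLX}. We also do not know whether star-shapedness can be dropped when \eqref{KO} fails.
\end{remark}

\subsection{Examples}
We write $\lmax$ and $\lmin$ for the largest and smallest entries of a vector, or eigenvalues of a symmetric matrix.

\begin{example}
Let $n\ge3$. The largest Ricci eigenvalue of $g=e^{2v}|dx|^2$ is $f(\lambda(A[v]))$ with $f=(n-2)\lmax+\sigma_1$. This is also the $(n-1)$-Weitzenb\"ock curvature. Here $f(\lambda^*)=0$, and it is shown in \cite{CLL2} that the conclusion of Theorem A fails for every $c$. By Theorem \ref{thm-vol} and Remark \ref{rem-star}(b), if $\lmax(Ric_g)=1$, the boundary mean curvature is constant and $g$ has finite volume, then $g$ is a spherical cap.
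\end{example}

\begin{example}
Let $n=2$, $\kappa\in\bR$, $\Gamma=\bR^2$ and $f=\sigma_1+1-\kappa$. The equation is $-\Delta v=\kappa e^{2v}$. Theorem \ref{thm-vol} recovers the classification of its solutions of finite area in the half plane, for all $\kappa$ and $c$.
\end{example}

\begin{example}
Let $\nu>0$, and let $\chi$ be smooth and nondecreasing, with $\chi(s)=0$ for $s\le0$ and $\chi(s)=\nu s/\log s$ for large $s$. On $\Gamma=\bR^n$ take
\[
f=(n-2)\lmax+\sigma_1-(n-1)\chi(-\lmin).
\]
For large $s$ we have $\phi(s)=s+\chi(s)+\frac1{n-1}$, so $G(s)$ is comparable to $s^{1/2}(\log s)^{-\nu/4}$. By Theorem \ref{thm-sharp}, for each $c$, all solutions of \eqref{eq-v} are bubbles if and only if $\nu>4$. Theorem A covers no value of $\nu$, because every cone containing $f^{-1}(1)$ has $\lambda^*$ in its closure.
\end{example}

\subsection{Notations}
For a symmetric matrix $X$ we write $f(X)$ for $f(\lambda(X))$, and $X\in V$ for $\lambda(X)\in V$. We put $D_r(y)=\overline{B_r(y)}\cap\overline{\hrn}$. Sets such as $\{|x|=R\}$ are understood to be intersected with $\overline{\hrn}$. We call $\p\hrn$ the flat boundary, and write $\p_n=\p/\p x_n$ and $e_n=(0,\dots,0,1)$.

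\subsection{Organization of the paper}
In \S\ref{sec-ms} we reduce the classification to information at infinity. The dichotomy in Theorem \ref{thm-KO} is proved in \S\ref{sec-KO}, and Theorem \ref{thm-vol} in \S\ref{sec-vol}. In \S\ref{sec-ode} we study solutions of one variable, derive \eqref{exception}, and prove Theorem \ref{thm-sharp}.

\section{The method of moving spheres}\label{sec-ms}

By \eqref{cond-G} and \eqref{cond-f}, we have $\Gamma+\overline{\Gamma_n}\subset\Gamma$, and $f$ is strictly increasing in each variable. Consequently
\begin{equation}\label{basic}
\begin{gathered}
V+\overline{\Gamma_n}\subset V,\qquad\overline V+\Gamma_n\subset V,\qquad f^{-1}(1)=\p V\cap\Gamma,\\
\lmin\le k\le\lmax\quad\text{for }\lambda\in f^{-1}(1).
\end{gathered}
\end{equation}
These monotonicity properties pass to symmetric matrices, since ordered eigenvalues are monotone.

We work with $w=e^{-v}$ and $h=-c$. Then
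\[
A[v]=A_w\coloneqq w\nabla^2w-\tfrac12|\nabla w|^2I,
\]
and \eqref{eq-v} becomes
\begin{equation}\label{eq-w}
w>0,\quad f(A_w)=1\ \text{ in }\overline{\hrn},\qquad\p_nw=h\ \text{ on }\p\hrn.
\end{equation}
We call $w$ a bubble if $v$ is one. Problem \eqref{eq-w} is invariant under the scaling $w\mapsto R^{-1}w(R\,\cdot)$. For $x\in\p\hrn$ it is also invariant, away from $x$, under the Kelvin transformation
\[
w^{x,r}(y)\coloneqq\frac{|y-x|^2}{r^2}\,w\Big(x+\frac{r^2(y-x)}{|y-x|^2}\Big).
\]
The interior equation is invariant for every center $x\in\bR^n$. For $x\in\p\hrn$, Taylor's formula gives, locally uniformly in $r$,
\begin{equation}\label{expansion}
w^{x,r}(y)=\frac{w(x)}{r^2}|y-x|^2+\nabla w(x)\cdot(y-x)+O(1)\quad\text{as }|y|\to\infty.
\end{equation}

We will often use the following observation. If $d$ is $C^2$ and $\p_nd=0$ on the flat boundary, then the even extension of $d$ is $C^2$. Hence the interior first and second derivative tests also hold at extrema of $d$ on the flat boundary.

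Set
\[
\oa\coloneqq\limsup_{|x|\to\infty}\frac{w(x)}{|x|^2},\qquad\ua\coloneqq\liminf_{|x|\to\infty}\frac{w(x)}{|x|^2}.
\]

\begin{proposition}\label{prop-ms}
Let $w\in C^2(\overline{\hrn})$ solve \eqref{eq-w}.
\begin{enumerate}[label=(\alph*)]
\item If $\max_{|x|=R_j}w=o(R_j^2)$ for some sequence $R_j\to\infty$, then $w$ depends only on $x_n$.
\item If $0<\oa<\infty$ and
\begin{equation}\label{U}
\limsup_{|x|\to\infty}\frac{w(x)-\oa|x|^2-\xi\cdot x}{|x|}\ge0\quad\text{for all }\xi\in\bR^n\text{ with }\xi_n=h,
\end{equation}
then $w$ is a bubble.
\item Suppose that $\ua>0$, and that for each $x\in\p\hrn$ we have $w^{x,r}\le w$ outside $B_r(x)$ for all large $r$. If $\ua<\infty$, suppose also that
\begin{equation}\label{L}
\liminf_{|x|\to\infty}\frac{w(x)-\ua|x|^2-\xi\cdot x}{|x|}\le0\quad\text{for all }\xi\in\bR^n\text{ with }\xi_n=h.
\end{equation}
Then $w$ is a bubble.
\end{enumerate}
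\end{proposition}

The proof follows the scheme of \cite{LZ,LZh,LL1,LL2,CLL2}, arranged so that the spheres can move in either direction. It uses four lemmas.

\begin{lemma}\label{lem-ell}
Let $\mathcal K$ be a compact set of symmetric matrices on which $f=1$. There is $\delta>0$ such that, whenever $X\in\mathcal K$, $f(Y)=1$ and $Z=\pm(Y-X)$,
\[
-\lmin(Z)\ge\delta\min\{\lmax(Z),\delta\}.
\]
\end{lemma}

\begin{proof}
We may assume that $\tau\coloneqq\min\{\lmax(Z),\delta\}>0$. If the inequality fails, then $Z\ge E\coloneqq\tau\,e\otimes e-\delta\tau I$ for some unit vector $e$. Adding $\tau\,e\otimes e$ to $X$ decreases no ordered eigenvalue and increases their sum by $\tau$. So, by \eqref{cond-f}, for small $\delta$,
\[
f(X+E)\ge1+C^{-1}\tau-C\delta\tau>1,
\]
where $C$ depends only on $f$ and $\mathcal K$. Similarly $f(X-E)<1$. Since $Y\ge X+E$ or $Y\le X-E$, this contradicts $f(Y)=1$.
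\end{proof}

In particular, for $X,Y\in\mathcal K$, either $X=Y$, or $\lmax(Y-X)$ and $-\lmin(Y-X)$ are positive and comparable. Thus $\sum a_{ij}(Y-X)_{ij}=0$ for some matrix with $I\le(a_{ij})\le CI$. Now
\begin{equation}\label{difference}
A_{w_1}-A_{w_0}=w_1\nabla^2d+d\,\nabla^2w_0-\tfrac12\nabla d\cdot\nabla(w_1+w_0)\,I,\qquad d=w_1-w_0.
\end{equation}
Therefore the even extension of the difference of two solutions satisfies a linear, locally uniformly elliptic equation with locally bounded coefficients. Where this difference has a sign, the strong maximum principle and the Hopf lemma apply to it.

The perturbation by $\ep|x|$ in the next lemma comes from \cite{CLN}; see also \cite[Proposition 2.2]{CLL2}.

\begin{lemma}\label{lem-sing}
Let $w_0\in C^2(D_r(0))$ and $w_1\in C^2(D_r(0)\setminus\{0\})$ satisfy \eqref{eq-w} on their domains. If $w_1-w_0$ does not vanish in $D_r(0)\setminus\{0\}$, then $|w_1-w_0|\ge\ep|x|$ near $0$ for some $\ep>0$.
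\end{lemma}

\begin{proof}
Let $d=|w_1-w_0|=\pm(w_1-w_0)$. Fix a small $\rho$, and then a small $\ep$ with $d\ge\ep\rho$ on $\{|x|=\rho\}$. Suppose that $d-\ep|x|$ is negative somewhere in $D_\rho(0)\setminus\{0\}$. Since $d>0$, it attains its minimum at a point $x$ with $0<|x|<\rho$. There
\[
d<\ep\rho,\qquad|\nabla d|=\ep,\qquad\nabla^2d\ge\frac{\ep}{\rho}\Big(I-\frac{x\otimes x}{|x|^2}\Big).
\]
By \eqref{difference}, the matrix $Z=\pm(A_{w_1}-A_{w_0})(x)$ satisfies
\[
\lmin(Z)\ge-C\ep,\qquad\lmax(Z)\ge\frac{\ep}{C\rho}-C\ep,
\]
with $C$ depending only on $w_0$. If first $\rho$ and then $\ep$ are small enough, this contradicts Lemma \ref{lem-ell} with $\mathcal K=A_{w_0}(D_r(0))$.
\end{proof}

\begin{lemma}\label{lem-cont}
Let $w$ solve \eqref{eq-w}, let $x\in\p\hrn$, and let $J\subset(0,R-|x|)$ be an interval. Let $d_r=\pm(w^{x,r}-w)$ with a fixed sign, and assume that $d_r>0$ on $\{|y|=R\}$ for all $r\in J$. Then the inequality $d_r\ge0$ in $D_R(0)\setminus B_r(x)$ holds either for all $r\in J$ or for none.
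\end{lemma}

\begin{proof}
The set of such $r$ is closed in $J$. If it contains $r_0$, apply the strong maximum principle and the Hopf lemma to the even extension of $d_{r_0}$. They show that $d_{r_0}>0$ in $D_R(0)\setminus\overline{B_{r_0}(x)}$, and that its radial derivative is positive on $\p B_{r_0}(x)$. Now $d_r=0$ on $\p B_r(x)$, and $d_r$ depends continuously on $r$ in $C^1_{loc}$ away from $x$. So the set is also open.
\end{proof}

\begin{lemma}\label{lem-rigid}
Let $w$ solve \eqref{eq-w}. If for every $x\in\p\hrn$ there is $r(x)>0$ with $w^{x,r(x)}\equiv w$, then $w$ is a bubble.
\end{lemma}

\begin{proof}
By \eqref{expansion}, both $a=w(x)/r(x)^2$ and $\nabla w(x)-2ax$ are independent of $x\in\p\hrn$. Hence $w=a(|x-x_0|^2+\ell^2)$ on $\p\hrn$ for some $x_0\in\p\hrn$ and $\ell>0$. All the spheres $\p B_{r(x)}(x)$ therefore pass through $P=x_0-\ell e_n$ and $Q=x_0+\ell e_n$.

The inversion in $\p B_{2\ell}(P)$ maps $\hrn$ onto $B_{2\ell}(Q)$, and it maps these spheres onto a dense family of hyperplanes through $Q$. So $u=w^{P,2\ell}$ is a function of $\rho=|y-Q|$, and $f(A_u)=1$ in $B_{2\ell}(Q)$. The eigenvalues of $A_u$ are
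\[
\lambda_1=uu''-\tfrac12(u')^2,\qquad\lambda_2=\dots=\lambda_n=\frac{uu'}\rho-\tfrac12(u')^2,
\]
and they equal $k$ at $\rho=0$. Differentiation gives
\[
\lambda_2'=\Big(\frac1\rho-\frac{u'}u\Big)(\lambda_1-\lambda_2).
\]

Fix $\rho_1<2\ell$. By Lemma \ref{lem-ell}, on $[0,\rho_1]$ we have $(\lambda_1-k)(\lambda_2-k)\le0$ and $|\lambda_1-k|\le C|\lambda_2-k|$. With $\eta=(\lambda_2-k)^2$, this gives
\[
-(C+1)\eta\le(\lambda_2-k)(\lambda_1-\lambda_2)\le0.
\]
Hence $\eta'\le C'\eta$ on $(0,\rho_1]$. Since $\eta(0)=0$, we get $\eta\equiv0$, and then $\lambda_1\equiv\lambda_2$. Thus $u'/\rho$ is constant, and $u$ lies in the span of $1,y_1,\dots,y_n,|y|^2$. Kelvin transformations preserve this span, so $w$ lies in it as well. Its leading coefficient is $a>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-ms}]
\textbf{Step 1:} Suppose that $\max_{|y|=R_j}w\le(\alpha+o(1))R_j^2$ for some $\alpha\in[0,\infty)$ and $R_j\to\infty$. We show that for $x\in\p\hrn$,
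\begin{equation}\label{small}
w^{x,r}\ge w\ \text{ outside }B_r(x)\qquad\text{whenever }\alpha r^2\le w(x).
\end{equation}

Let $\alpha r_1^2<w(x)$. For $j$ large, $r\le r_1$ and $|y|=R_j$,
\[
w^{x,r}(y)\ge r_1^{-2}(w(x)-o(1))R_j^2>w(y).
\]
Choose $r_0$ such that $w(y)/|y-x|$ decreases along rays from $x$ in $D_{r_0}(x)$. Then $w^{x,r}\ge w$ in $D_{r_0}(x)\setminus B_r(x)$ for $r<r_0$. On $D_{R_j}(0)\setminus B_{r_0}(x)$, we have $w^{x,r}\to\infty$ uniformly as $r\to0$. So $w^{x,r}\ge w$ in $D_{R_j}(0)\setminus B_r(x)$ for small $r$, and by Lemma \ref{lem-cont} for all $r\le r_1$. Letting $j\to\infty$ proves \eqref{small} when $\alpha r^2<w(x)$. The case of equality follows by continuity.

\smallskip
\textbf{Step 2:} Proof of (a). Here \eqref{small} holds for all $r$. Let $e\perp e_n$ be a unit vector and $t\in\bR$. Taking $x=(t+r)e$ and $r\to\infty$, we get $w(y)\le w(y+2(t-y\cdot e)e)$ whenever $y\cdot e<t$. So $w$ is nondecreasing in every direction $e\perp e_n$, which proves (a).

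\smallskip
\textbf{Step 3:} Proof of (b). Let $x\in\p\hrn$ and $r^2=w(x)/\oa$. By Step 1, $d=w^{x,r}-w\ge0$ outside $B_r(x)$. Suppose that $d\not\equiv0$. Then $d>0$ outside $\overline{B_r(x)}$ by the strong maximum principle. Since $d^{x,r}=-d$, we have $d<0$ for $0<|y-x|<r$.

Lemma \ref{lem-sing} gives $d\le-\ep|y-x|$ near $x$, that is, $d\ge\ep|y-x|$ near infinity. By \eqref{expansion},
\[
w(y)\le\oa|y|^2+\xi\cdot y-\ep|y|+O(1),\qquad\xi=\nabla w(x)-2\oa x.
\]
As $\xi_n=h$, this contradicts \eqref{U}. Hence $d\equiv0$, and Lemma \ref{lem-rigid} applies.

\smallskip
\textbf{Step 4:} Proof of (c). Let $x\in\p\hrn$, and let $J$ be a compact interval in $\{r>0\mid\ua r^2>w(x)\}$. By \eqref{expansion}, $w>w^{x,r}$ on $\{|y|=R\}$ for all $r\in J$ and all large $R$. The hypothesis and Lemma \ref{lem-cont} then give $w^{x,r}\le w$ outside $B_r(x)$ whenever $\ua r^2>w(x)$.

Since $w^{x,r}(y)\to\infty$ as $r\to0$, it follows that $\ua<\infty$. The inequality persists for $r^2=w(x)/\ua$. Now Step 3 applies with all signs reversed and with \eqref{L} in place of \eqref{U}.
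\end{proof}

\section{Proof of Theorem \ref{thm-KO}}\label{sec-KO}

The theorem rests on the following proposition.

\begin{proposition}\label{prop-KO}
Assume \eqref{KO}, and let $w$ solve \eqref{eq-w}. Then $\oa<\infty$. If $\oa>0$, then \eqref{U} holds.
\end{proposition}

Radial barriers were used for this purpose in \cite{CLL1,CLL2}. We add a linear term to them, so that the boundary condition holds exactly. Let $t=\log|x|$, $\theta=x/|x|$, and
\[
\psi(x)=|x|\,\Omega(t)+\xi\cdot x,\qquad\xi_n=h.
\]
Then $\p_n\psi=h$ on $\p\hrn\setminus\{0\}$. Moreover,
\[
\nabla\psi=(\Omega+\Omega')\theta+\xi,\qquad|x|\nabla^2\psi=(\Omega+\Omega')I+(\Omega''-\Omega)\,\theta\otimes\theta,
\]
so that
\begin{equation}\label{Apsi}
A_\psi=\tfrac12\big(\Omega^2-(\Omega')^2-|\xi|^2\big)I+(\Omega+\xi\cdot\theta)(\Omega''-\Omega)\,\theta\otimes\theta.
\end{equation}
We also note that, by Tonelli's theorem, a continuous nondecreasing function $F$ on $[s_1,\infty)$, $s_1>0$, satisfies
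\begin{equation}\label{tonelli}
\int_{s_1}^\infty s^{-1/2}\,dF(s)=\frac12\int_{s_1}^\infty\big(F(s)-F(s_1)\big)s^{-3/2}\,ds.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-KO}]
Fix $\xi$ with $\xi_n=h$. Put $b=|\xi|$, and fix $s_1>\max\{s_0+1,b^2/2\}$.

\smallskip
\textbf{Step 1:} We construct an increasing $C^1$ diffeomorphism $S:(0,\infty)\to(s_1,\infty)$ with
\begin{equation}\label{S}
\rho S'(\rho)<S(\rho)+\phi(S(\rho)),\qquad\int_0^\infty S(\rho)^{-1/2}\,d\rho<\infty.
\end{equation}

The function $g(s)=1/(s+\phi(s))$ is nonnegative and nonincreasing on $[s_0,\infty)$. For $s\ge s_1$ let
\[
G_1(s)=\exp\int_{s_1}^s\Big(\int_{\tau-1}^\tau g\Big)d\tau,\qquad P(s)=\int_s^\infty G_1(\tau)\tau^{-3/2}\,d\tau.
\]
Then $G_1\in C^1$, $G_1'/G_1\ge g$ and $1\le G_1\le G$. By \eqref{KO}, $P$ is finite and decreases to $0$. So $G_2=(1-s_1/s)P^{-1/2}G_1$ maps $(s_1,\infty)$ onto $(0,\infty)$, and
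\[
G_2'/G_2>g,\qquad\int_{s_1}^\infty G_2\,s^{-3/2}\,ds\le2P(s_1)^{1/2}.
\]
By \eqref{tonelli}, the inverse $S$ of $G_2$ satisfies \eqref{S}.

\smallskip
\textbf{Step 2:} For $a>0$ and $z>-b$ define
\[
F_a(z)=\Big(z^2-b^2+2S\Big(\frac{z+b}a\Big)\Big)^{1/2},\qquad T_a(z)=\int_z^\infty\frac{d\zeta}{F_a(\zeta)}.
\]
Since $2s_1>b^2$, \eqref{S} shows that $T_a$ is finite, positive and decreasing. Let
\[
\omega(x)=\frac{w(x)-\xi\cdot x}{|x|}>-b,\qquad\Theta(x)=\log|x|+T_a(\omega(x)).
\]
We show that $\Theta$ has no local minimum in $\overline{\hrn}\setminus\{0\}$.

Suppose that $x_1$ is one. Let $\Omega$ solve $\Omega'=F_a(\Omega)$ near $t_1=\log|x_1|$, with $\Omega(t_1)=\omega(x_1)$. Then $t+T_a(\Omega(t))\equiv\Theta(x_1)$, so $\omega\le\Omega$ near $x_1$. Thus $\psi$ touches $w$ from above at $x_1$. Hence $A_\psi\ge A_w$ and $f(A_\psi)\ge1$ there.

Put $\rho=(\Omega(t_1)+b)/a$ and $s=S(\rho)$. At $t_1$ we have $\Omega''-\Omega=S'(\rho)/a$. By \eqref{Apsi} and \eqref{S}, the eigenvalues of $A_\psi(x_1)$ are $(\lambda_1,-s,\dots,-s)$ with
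\[
\lambda_1\le-s+\rho S'(\rho)<\phi(s).
\]
But $f(A_\psi(x_1))\ge1$ implies that $(\lambda_1+\ep,-s,\dots,-s)\in V$ for all $\ep>0$. So $\lambda_1\ge\phi(s)$, a contradiction.

\smallskip
\textbf{Step 3:} Since $\Theta\to\infty$ at infinity, Step 2 shows that its minimum over $\{|x|\ge e^{t_0}\}$ is attained on $\{|x|=e^{t_0}\}$. With $m(t)=\max_{|x|=e^t}\omega$, this says that
\[
\int_{m(t_0)}^{m(t)}\frac{dz}{F_a(z)}\le t-t_0\qquad\text{for }t\ge t_0.
\]
As $a\to\infty$, $F_a(z)\to\sqrt{z^2+\gamma^2}$ locally uniformly, where $\gamma^2=2s_1-b^2>0$. Therefore
\[
e^{-t}\Big(m(t)+\sqrt{m(t)^2+\gamma^2}\Big)
\]
is nonincreasing in $t$. Since $m>-b$, its limit is $2\oa$, which is thus finite. If $\oa>0$, then $m(t)\to\infty$, and the monotonicity gives $2\oa e^t\le2m(t)+o(1)$. This implies \eqref{U}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-KO}]
If $\oa=0$, then $w$ depends only on $x_n$ by Proposition \ref{prop-ms}(a). Otherwise $w$ is a bubble, by Propositions \ref{prop-KO} and \ref{prop-ms}(b). The assertion about \eqref{exception} is Proposition \ref{prop-ode} below.
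\end{proof}

\section{Proof of Theorem \ref{thm-vol}}\label{sec-vol}

In this section $V$ is star-shaped. Fix $K>0$ larger than all entries of a center of $V$. By \eqref{basic}, symmetric matrices $X,Y$ satisfy
\begin{equation}\label{star}
X\in\overline V,\quad0\le t<1,\quad Y\ge tX+(1-t)KI\qquad\Longrightarrow\qquad Y\in V.
\end{equation}
Let $\cL=\lmax+\lmin$. On symmetric matrices, $\cL$ is monotone, positively homogeneous and $2$-Lipschitz in the operator norm. We will see that if \eqref{KO} fails, then every solution satisfies
\begin{equation}\label{onesided}
\cL(A_w)\le2K.
\end{equation}
The proof of the theorem uses the next four propositions. In all of them, $w\in C^2(\overline{\hrn})$ solves \eqref{eq-w} and satisfies \eqref{onesided}.

\begin{proposition}\label{prop-abp}
If $\int_{\hrn}w^{-n}\,dx<\infty$, then $w(x)\ge|x|$ for all large $|x|$.
\end{proposition}

\begin{proposition}\label{prop-harnack}
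Let $\sigma\ge\sigma_0>0$, $T\ge1$ and $x_0\in\overline{\hrn}$. If $w\ge\sigma$ in $D_6(x_0)$ and $\min_{D_1(x_0)}w\le T\sigma$, then
\[
\max_{D_1(x_0)}w\le C\sigma,
\]
where $C$ depends only on $n$, $K$, $h$, $\sigma_0$ and $T$.
\end{proposition}

\begin{proposition}\label{prop-start}
If $\ua>0$ and $x\in\p\hrn$, then $w^{x,r}\le w$ outside $B_r(x)$ for all large $r$.
\end{proposition}

\begin{proposition}\label{prop-L}
If $0<\ua<\infty$, then \eqref{L} holds.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop-abp}]
We use the Alexandrov--Bakelman--Pucci argument with sliding paraboloids, as in \cite{Sav}. Suppose that $w(x_0)<|x_0|$. It suffices to bound the integral of $w^{-n}$ over $D_{|x_0|/2}(x_0)$ from below by a positive constant depending only on $n,K,h$. By scaling, we may assume that $|x_0|=1$.

Let $M=64+16|h|$ and $E=\{y\in B_{1/8}(x_0)\mid y_n>1/16\}$. For $y\in E$, let $x$ minimize $w(x)+\frac M2|x-y|^2$ over $\overline{\hrn}$. The minimum is at most $1+M/128$. So $w(x)\le C$ and $|x-y|\le1/4$, and in particular $x\in D_{1/2}(x_0)$. Also $x_n>0$, because on the flat boundary the $x_n$-derivative of this function is $h-My_n<0$.

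Hence $y=x+M^{-1}\nabla w(x)$ and $\nabla^2w(x)\ge-MI$. By \eqref{onesided}, at $x$,
\[
w\,\cL(\nabla^2w)=\cL(A_w)+|\nabla w|^2\le2K+M^2.
\]
It follows that $0\le I+M^{-1}\nabla^2w\le Cw^{-1}I$ at $x$. The area formula for the map $x\mapsto x+M^{-1}\nabla w(x)$ now gives
\[
|E|\le C\int_{D_{1/2}(x_0)}w^{-n}\,dx.
\]
Since $|E|$ is bounded below in terms of $n$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-harnack}]
Let $u=\log(w/\sigma)$, so that $u\ge0$ in $D_6(x_0)$. Put
\[
\cN(q)=q\otimes q-\tfrac12|q|^2I,\qquad W[u]=\nabla^2u+\cN(\nabla u)=w^{-2}A_w,
\]
and $H=1+|h|/\sigma_0$. In $D_6(x_0)$ we have
\begin{equation}\label{u-ineq}
\cL(W[u])\le2K\sigma_0^{-2},\qquad\text{and}\qquad|\p_nu|<H\ \text{ on the flat boundary}.
\end{equation}

We may assume that $\max_{D_1(x_0)}u\ge2$. Let $y$ maximize $(2-|x-x_0|)u(x)$ over $D_2(x_0)$, and let $M=u(y)$. Then $\max_{D_1(x_0)}u\le2M$ and $2-|y-x_0|\ge2/M$. Hence
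\[
0\le u\le2M\quad\text{in }D\coloneqq D_{1/M}(y).
\]
It suffices to bound $M$. We therefore assume that $M$ is large in terms of $n,K,h,\sigma_0$.

\smallskip
\textbf{Step 1:} We show that $u\ge M/2$ in $D_{M^{-10}}(y)$.

We double the variables, as in Ishii and Lions \cite{IL}. Property \eqref{star} takes the place of uniform ellipticity. On $D\times D$ let
\[
\Psi(x,z)=u(x)-u(z)-M^5|x-z|^{1/2}-8M^3|x-y|^2+H(x_n+z_n-2y_n).
\]
The last term has absolute value at most $1$. We claim that $\Psi\le M/4$. Taking $x=y$ then gives $u(z)\ge3M/4-2\ge M/2$ for $z\in D_{M^{-10}}(y)$, as required.

Suppose that the maximum of $\Psi$ exceeds $M/4$ and is attained at $(x,z)$. With $d=|x-z|$, we have
\[
u(x)-u(z)\ge1,\qquad M^5d^{1/2}+8M^3|x-y|^2<2M.
\]
So $0<d<4M^{-8}$ and $|x-y|<1/(2M)$, and both points lie in the open ball $B_{1/M}(y)$. If $x_n=0$, then $\p_{x_n}\Psi\ge\p_nu(x)+H>0$. If $z_n=0$, then $\p_{z_n}\Psi\ge-\p_nu(z)+H>0$. Thus $(x,z)$ is an interior maximum.

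Put
\[
e=\frac{x-z}d,\quad\Pi=I-e\otimes e,\quad\mathsf R=I-2e\otimes e,\quad p=\frac{M^5}{2d^{1/2}},\quad\tau=\frac{pd}{2M^2}.
\]
Then $pd<M$ and $p^2d=M^{10}/4$. Hence $p>M^9/4$, $0<\tau<1$, and
\begin{equation}\label{numbers}
\frac pd\ge2\tau p^2,\qquad\frac{p\tau^2}d\le\frac12\tau p^2,\qquad\tau p^2=\frac18M^8p.
\end{equation}
The first derivative test shows that $\nabla u(x)$ and $\nabla u(z)$ both equal $pe+O(M^2)$. The matrix $\cN(pe)=\frac12p^2(e\otimes e-\Pi)$ commutes with $\mathsf R$, and $2\tau\le(1+\tau)^2-1\le3\tau$. Therefore
\[
(1+\tau)^2\cN(\nabla u(x))-\mathsf R\,\cN(\nabla u(z))\,\mathsf R\le\frac32\tau p^2\,e\otimes e-\tau p^2\,\Pi+CM^2p\,I.
\]
The Hessian of $M^5|\cdot|^{1/2}$ at $x-z$ is $-\frac p{2d}e\otimes e+\frac pd\Pi$. The second derivative test in the directions $((1+\tau)\zeta,\mathsf R\zeta)$, $\zeta\in\bR^n$, gives
\[
(1+\tau)^2\nabla^2u(x)-\mathsf R\,\nabla^2u(z)\,\mathsf R\le-\frac{2p}d\,e\otimes e+\frac{p\tau^2}d\,\Pi+64M^3I.
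\]
Adding the two inequalities and using \eqref{numbers}, we obtain
\[
(1+\tau)^2W[u](x)-\mathsf R\,W[u](z)\,\mathsf R\le\Big(-\frac1{16}M^8+CM^2\Big)p\,I\le-p\,I.
\]
After multiplication by $w(z)^2\ge\sigma_0^2$, this gives
\[
\mathsf R\,A_w(z)\,\mathsf R\ge tA_w(x)+\sigma_0^2\,p\,I,\qquad t=(1+\tau)^2\exp\big(-2(u(x)-u(z))\big)<1.
\]
For large $M$ we have $\sigma_0^2p\ge K$. So \eqref{star} yields $A_w(z)\in V$, contrary to $f(A_w(z))=1$. This proves the claim.

\smallskip
\textbf{Step 2:} We spread the lower bound to $D_3(y)$.

Let $\Lambda=6H+1$ and $N=M/(2\log(4M^{10}))$. In the region $\{M^{-10}\le|x-y|\le4\}\subset D_6(x_0)$, consider
\[
\underline u(x)=g(|x-y|)+H(x_n-y_n-4),\qquad g(r)=N\int_r^4\frac{\exp(-\Lambda s)}s\,ds.
\]
By Step 1 and $u\ge0$, we have $\underline u\le u$ on the two spherical parts of the boundary. On the flat part, $\p_n\underline u\ge H>\p_nu$, because $g'<0$ and $y_n\ge0$.

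The matrix $W[g(|\cdot-y|)]$ has only the eigenvalues $g''+\frac12(g')^2$ and $g'/r-\frac12(g')^2$. Their sum is $g''+g'/r=\Lambda|g'|$. This matrix differs from $W[\underline u]$ by at most $3H|g'|+H^2/2$ in norm. So, for large $M$,
\[
\cL(W[\underline u])\ge|g'|-H^2\ge\tfrac14N\exp(-4\Lambda)-H^2>2K\sigma_0^{-2}.
\]
By \eqref{u-ineq}, $u-\underline u$ can attain its minimum only on the spherical parts of the boundary. Hence $u\ge\underline u$, and
\[
u\ge\min\big\{M/2,\ N\exp(-4\Lambda)\log(4/3)-8H\big\}\quad\text{in }D_3(y).
\]
Since $D_1(x_0)\subset D_3(y)$ and $\min_{D_1(x_0)}u\le\log T$, this bounds $M$.
\end{proof}

The next proof establishes a comparison principle in a region where one of the two metrics is small. For other comparison principles obtained by perturbing solutions, see \cite{LNW}.

\begin{proof}[Proof of Proposition \ref{prop-start}]
We may take $x=0$. Choose $m>0$ such that $w(y)\ge m|y|^2$ everywhere. Let $w_0=r^{-1}w(r\,\cdot)$ and $w_1=w_0^{0,1}$. Then $w_1\ge mr$, and the assertion is equivalent to
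\[
w_0\le w_1\quad\text{in }D_1(0)\setminus\{0\}.
\]
Fix $a>\max\{|h|,\sqrt{2K}\}$, and let $q(y)=a(1+|y+e_n|^2)$. Then $A_q=2a^2I$, $\p_nq=2a$ on the flat boundary, and $q\le5a$ in $D_1(0)$. Take $r$ so large that $mr>\max\{5a,w(0)/r\}$. Then $q<w_1$ in $D_1(0)\setminus\{0\}$, and $w_0<w_1$ near $0$.

Put $z_0=\sqrt{w_0}$, $z_1=\sqrt{w_1}$ and $z_*=\sqrt q$. Suppose that $w_0>w_1$ somewhere in $D_1(0)\setminus\{0\}$. The quotient $(z_0-z_*)/(z_1-z_*)$ is less than $1$ near $0$ and equals $1$ on $\{|y|=1\}$. So it attains its maximum $1/\tau>1$ at a point $\bar y$ with $0<|\bar y|<1$. Then
\[
\zeta\coloneqq\tau z_0+(1-\tau)z_*\le z_1,\quad\text{with equality at }\bar y.
\]
At $\bar y$ we have $z_*<\zeta$ and $\tau z_0<\zeta<z_0$.

Suppose first that $\bar y_n=0$. At $\bar y$ we have $0<1-\tau\zeta/z_0<1-\tau^2<2(1-\tau)$, and so
\[
\p_n(\zeta^2)=\frac{\tau\zeta}{z_0}\,h+2a(1-\tau)\frac\zeta{z_*}\ge h+2(1-\tau)(a-|h|)>h=\p_nw_1.
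\]
This is impossible, since $w_1-\zeta^2$ has a minimum at $\bar y$.

Hence $\bar y$ is an interior point, and $A_{w_1}\ge A_{\zeta^2}$ there. For a positive function $z$,
\[
\frac{A_{z^2}}{2z^3}=\nabla^2z-\frac{|\nabla z|^2I-\nabla z\otimes\nabla z}z.
\]
The right side is concave in $z$, because $(z,P)\mapsto(|P|^2-(P\cdot e)^2)/z$ is convex for each unit vector $e$. Therefore, at $\bar y$,
\[
A_{w_1}\ge tA_{w_0}+(1-\tau)\Big(\frac\zeta{z_*}\Big)^3\,2a^2I,\qquad t=\tau\Big(\frac\zeta{z_0}\Big)^3\in(\tau^4,1).
\]
Since $2a^2(1-\tau)\ge4K(1-\tau)\ge K(1-t)$, property \eqref{star} gives $A_{w_1}(\bar y)\in V$. This contradicts $f(A_{w_1})=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-L}]
Suppose that \eqref{L} fails for some $\xi$. Then there is $\ep>0$ such that, for all large $R$,
\[
\omega(x)\coloneqq\frac{w(x)-\xi\cdot x}{|x|}\ge\ua|x|+2\ep\qquad\text{for }|x|\ge R.
\]
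Fix such an $R$ with $\frac12\ep\ua R>2K+\ep|\xi|+|\xi|^2$. Let $\beta<1$ be so close to $1$ that $\beta^2\ep-(1-\beta^2)|\xi|\ge\ep/2$. The function $(\omega-\ep)|x|^{-\beta}$ tends to $\infty$ at infinity. So it attains its minimum $a$ over $\{|x|\ge R\}$ at some point $x_1$.

Suppose that $|x_1|>R$. Then the function $\psi$ of \S\ref{sec-KO} with $\Omega(t)=ae^{\beta t}+\ep$ touches $w$ from below at $x_1$. Put $E=a|x_1|^\beta=\omega(x_1)-\ep\ge\ua R$. By \eqref{Apsi}, at $x_1$,
\begin{align*}
\cL(A_w)\ge\cL(A_\psi)&=\Omega\Omega''-(\Omega')^2-|\xi|^2+(\xi\cdot\theta)(\Omega''-\Omega)\\
&\ge\big(\beta^2\ep-(1-\beta^2)|\xi|\big)E-\ep|\xi|-|\xi|^2>2K.
\end{align*}
This contradicts \eqref{onesided}.

So $|x_1|=R$, and $\omega-\ep\ge(\ua R+\ep)(|x|/R)^\beta$ for $|x|\ge R$. Letting $\beta\to1$ and then $|x|\to\infty$, we obtain $\ua\ge\ua+\ep/R$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-vol}]
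Bubbles satisfy (ii) and (iii). Conversely, let $v$ satisfy (ii) or (iii). Then $v$ is not a function of $x_n$ alone. If \eqref{KO} holds, Theorem \ref{thm-KO} shows that $v$ is a bubble. From now on assume that \eqref{KO} fails.

\smallskip
\textbf{Step 1:} We prove \eqref{onesided}.

Suppose that $f(\lambda)=1$ and $\lmax+\lmin>2K$. By \eqref{basic}, $\lambda'=(\lmax,\lmin,\dots,\lmin)\notin V$. Since $K\bm e\in V$, we have $\lmin<K$, and
\[
\mu\coloneqq\frac{\lmax-K}{K-\lmin}>1.
\]
By \eqref{star}, the ray from $K\bm e$ through $\lambda'$ stays outside $V$ beyond $\lambda'$. So $\phi(s)\ge K+\mu(s+K)$ for large $s$. This implies \eqref{KO}, a contradiction.

\smallskip
\textbf{Step 2:} We prove that $\ua>0$.

By (iii), or by (ii) and Proposition \ref{prop-abp}, there is $c_0>0$ such that $w(x)\ge c_0|x|$ everywhere. Suppose that $\ua=0$. For $\ep>0$, let $x_\ep$ minimize $w(x)(|x|^{-2}+\ep)$ over $\{|x|\ge1\}$, and let $R=|x_\ep|$. The minimum tends to $0$ as $\ep\to0$. Hence $R\to\infty$ and $w(x_\ep)=o(R^2)$. By minimality, $w\ge w(x_\ep)/4$ on $\{|x|\ge R/2\}$ once $R\ge2$.

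Let
\[
\widetilde w(x)=\frac{12}R\,w\Big(\frac{Rx}{12}\Big),\qquad\sigma=\frac{3w(x_\ep)}R\ge3c_0.
\]
Then $\widetilde w\ge\sigma$ on $\{|x|\ge6\}$, and $\widetilde w=4\sigma$ at some point of the half sphere $\{|x|=12\}$. This half sphere is connected, since $n\ge2$. Apply Proposition \ref{prop-harnack}, with $\sigma_0=3c_0$, along chains of boundedly many unit balls centered on it. We obtain $\widetilde w\le C\sigma$ on $\{|x|=12\}$, with $C$ independent of $\ep$. Thus
\[
\max_{|x|=R}w\le Cw(x_\ep)=o(R^2).
\]
By Proposition \ref{prop-ms}(a), $w$ depends only on $x_n$, a contradiction.

\smallskip
\textbf{Step 3:} By Step 2 and Propositions \ref{prop-start} and \ref{prop-L}, the hypotheses of Proposition \ref{prop-ms}(c) hold. Hence $w$ is a bubble.
\end{proof}

\section{Solutions of one variable}\label{sec-ode}

Let $w=w(x_n)$ and $s=\frac12(w')^2$. The eigenvalues of $A_w$ are $(ww''-s,-s,\dots,-s)$. Since $f$ is strictly increasing, $f(A_w)=1$ implies
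\begin{equation}\label{ode}
ww''=s+\phi(s).
\end{equation}

\subsection{Nonexistence}

\begin{proposition}\label{prop-ode}
Assume \eqref{KO}. If \eqref{eq-w} has a solution depending only on $x_n$, then \eqref{exception} holds.
\end{proposition}

\begin{proof}
We first show that at every point
\begin{equation}\label{slope}
w'>0\quad\Longrightarrow\quad s\le-k.
\end{equation}
Suppose that $w'>0$ and $s>-k$ somewhere. Recall that $s+\phi(s)\ge s+k$ for $s>-k$. So from that point on, $w'$ increases and $ww''\ge\delta>0$. If $w'$ were bounded, we would have $w''\ge\delta/(Cx_n)$ for large $x_n$, which is absurd. Hence $s\to\infty$.

By \eqref{ode}, $d(\log w)/ds=1/(s+\phi(s))$, so $w$ is a constant multiple of $G(s)$. Since $dx_n=dw/\sqrt{2s}$, \eqref{KO} and \eqref{tonelli} show that $x_n$ stays bounded as $s\to\infty$. This contradiction proves \eqref{slope}.

By \eqref{slope}, $w'$ is bounded above, and $w\le C(1+x_n)$. If $|ww''|\ge\delta>0$ for all large $x_n$, then $w'\to\infty$ or $w'\to-\infty$. Both are impossible, the second because $w>0$. So $ww''\to0$ along a sequence. By the last line of \eqref{basic}, $\lambda(A_w)\to k\bm e$ along this sequence. Thus $k\bm e\in\overline{f^{-1}(1)}$ and $k=-\lim s\le0$. Finally, \eqref{slope} at $x_n=0$ gives $-c=h\le\sqrt{-2k}$.
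\end{proof}

\subsection{Proof of Theorem \ref{thm-sharp}}
Let the bubble \eqref{bubble} solve \eqref{eq-v}. Then $k=2ab$ and $h=-2a\bar x_n$. If $k\le0$, positivity of the polynomial on $\overline{\hrn}$ requires $\bar x_n<0$ and $a\bar x_n^2+b>0$. Hence
\begin{equation}\label{range}
k>0,\qquad\text{or}\qquad k\le0\ \text{ and }\ h>\sqrt{-2k}.
\end{equation}
In particular, \eqref{exception} fails. If \eqref{KO} holds, all solutions are therefore bubbles by Theorem \ref{thm-KO}.

For the converse, we first note that $\p V=f^{-1}(1)$ whenever $f^{-1}(1)$ is closed. Indeed, by \eqref{basic}, every line parallel to $\bm e$ meets $\p V$, and no two points of $\p V$ differ by an element of $\Gamma_n$. So $\p V$ is a Lipschitz graph over $\bm e^\perp$, and is connected. Its subset $f^{-1}(1)=\p V\cap\Gamma$ is nonempty, relatively open and closed.

Now suppose that \eqref{KO} fails. Then $\phi$ is finite on $(-k,\infty)$, since otherwise $G$ would be eventually constant. So
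\[
f(\phi(s),-s,\dots,-s)=1\qquad\text{for all }s>-k.
\]
As $f$ is continuous and strictly increasing, $\phi$ is continuous on $(-k,\infty)$. By \eqref{range}, $p^2/2>-k$ for all $p\ge h$. We can therefore define $w$ parametrically by
\[
x_n=\int_h^p\frac{G(q^2/2)}{q^2/2+\phi(q^2/2)}\,dq,\qquad w=G(p^2/2),\qquad p\ge h.
\]
By \eqref{tonelli} and the failure of \eqref{KO}, the map $p\mapsto x_n$ is a $C^1$ diffeomorphism of $[h,\infty)$ onto $[0,\infty)$. Differentiation gives $w'=p$ and $ww''=s+\phi(s)$.

Thus $w\in C^2([0,\infty))$, $\inf w>0$, $w'(0)=h$ and $f(A_w)=1$. This solution of \eqref{eq-w} depends only on $x_n$, so it is not a bubble. \qed

\end{document}
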